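\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{geometry,times,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ET}{\mathfrak E}
\newcommand{\kk}{\mathbf k}
\newcommand{\ms}{M^s_\sigma}
\newcommand{\Kn}{\mathrm K_{\mathrm{num}}}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
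\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}

\title[Flatness of Abel--Jacobi maps]{Flatness of Abel--Jacobi maps for moduli spaces on Kuznetsov components of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study all fibers of the Abel--Jacobi map from a moduli space of semistable objects in the Kuznetsov component of a smooth cubic threefold to the intermediate Jacobian. We prove that this map is flat if and only if the moduli space has dimension at least $14$, and that every fiber is then integral and normal. This answers a question of Li, Lin, Pertusi and Zhao. For primitive characters in this range, we extend their theorem from general fibers to all fibers: the anticanonical class is ample and primitive, and the stable birational type does not depend on the fiber. If moreover the dimension is at least $23$ and the cubic has no Eckardt point, every fiber has canonical singularities. The proofs rest on a description of the critical points of the Abel--Jacobi map by sheaves on hyperplane sections.
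\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The determinant map from a moduli space of vector bundles on a curve to the Jacobian is isotrivial, because the Jacobian acts by tensor product. Moduli spaces on the Kuznetsov component of a cubic threefold resemble those on a curve in many ways, with the Abel--Jacobi map in the role of the determinant. However, tensor product has no counterpart here, and in small dimension the fibers do jump.

In this paper, we determine exactly when the jumping stops, and we describe the special fibers from that point on.

\subsection{Moduli spaces and cubic threefolds}
Let $Y\subset\PP^4$ be a smooth complex cubic threefold, $\Ku(Y)$ its Kuznetsov component, and $\sigma$ the stability condition of \cite{BLMS}. For $0\ne v\in\Kn(\Ku(Y))$, put
\[N=N(v):=-\chi(v,v).\]
The moduli space $M_\sigma(v)$ of semistable objects is proper and irreducible of dimension $N+1$. The second Chern class defines the Abel--Jacobi map
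\[\Phi\colon M_\sigma(v)\to J\]
to the five-dimensional intermediate Jacobian. We write $M_\sigma(v,c)$ for the scheme-theoretic fiber over $c\in J$. Li, Lin, Pertusi and Zhao described the general fiber.

\begin{Thm}[{\cite[Theorem 1.4]{LLPZ}}]\label{thm:LLPZ}
Let $v$ be primitive. Then $M_\sigma(v)$ is smooth and projective. If $\dim M_\sigma(v)>5$, then $\Phi$ is surjective with connected fibers, and its general fiber is a smooth Fano variety with primitive canonical class. If $w$ is also primitive and both moduli spaces have dimension at least $23$, then $M_\sigma(v,c)$ and $M_\sigma(w,c')$ are stably birational for general $c,c'$.
\end{Thm}

See \cite{Per} for a recent survey. The last assertion extends to smooth fibers of the expected dimension by specialization of stable birational types \cite{NS}, \cite[Remark 7.4]{LLPZ}. Special fibers are well understood in small dimension. The four-dimensional moduli space has a fiber isomorphic to $Y$ \cite{BBF}, and the five-dimensional one is the blowup of $J$ along the Fano surface of lines \cite{Dru,LMS}. Whether $\Phi$ becomes flat in large dimension is asked in \cite[Question 8.10(5)]{LLPZ}.

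Our first result answers this question with the optimal bound, for every smooth cubic and every character, primitive or not.

\begin{Thm}[Theorem \ref{thm:flat} and Proposition \ref{prop:nonflat}]\label{thm:A}
Let $Y$ be a smooth cubic threefold and $0\neq v\in\Kn(\Ku(Y))$. Then $\Phi\colon M_\sigma(v)\to J$ is flat if and only if $\dim M_\sigma(v)\ge14$. In this case, $M_\sigma(v,c)$ is integral and normal of dimension $N-4$ for every $c\in J$.
\end{Thm}

Our second result removes the generality assumption on $c$ from Theorem \ref{thm:LLPZ}.

\begin{Thm}\label{thm:B}
Let $Y$ be a smooth cubic threefold, and let $v$ be primitive with $\dim M_\sigma(v)\ge14$.
\begin{enumerate}[\rm(1)]
\item \emph{(Corollary \ref{cor:fano})} Every fiber $M_\sigma(v,c)$ is a normal local complete intersection whose anticanonical bundle is ample and primitive. Its singular locus has dimension at most $N/3+5$, and at most $(N+5)/3$ if $3\nmid N$.
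\item \emph{(Theorem \ref{thm:bir})} All fibers of $\Phi$ are stably birational to each other, and hence rationally connected. If $w$ is also primitive and both moduli spaces have dimension at least $23$, then $M_\sigma(v,c)$ and $M_\sigma(w,c')$ are stably birational for all $c,c'\in J$.
\item \emph{(Theorem \ref{thm:can})} If $\dim M_\sigma(v)\ge23$ and $Y$ has no Eckardt point, then every fiber is a Fano variety with canonical singularities.
\end{enumerate}
\end{Thm}

An Eckardt point is the vertex of a hyperplane section which is a cone. A general cubic threefold has none. The only moduli spaces with $v$ primitive and $5<\dim M_\sigma(v)<14$ have dimension $8$, and there $\Phi$ is not flat.

\subsection{Critical points and cubic surfaces}
By the tangent bundle theorem of Clemens and Griffiths \cite{CG}, a holomorphic one-form on $J$ corresponds to a linear form $x$ on $\PP^4$, and its zeros on the Fano surface are the lines in the cubic surface $S=Y\cap\{x=0\}$. We extend this picture to all moduli spaces.

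We regard objects of $\Ku(Y)$ as matrix factorizations, following Orlov \cite{Orl}. The one-form vanishes at $F$ exactly when multiplication by $x$ on $F$ is null-homotopic. Stability forces the homotopy to have square zero, so that $F$ comes from a reflexive sheaf on $S$. Riemann--Roch and the Hodge index theorem then show that these objects fill at most about one third of the dimension of $M_\sigma(v)$. For singular $S$ we work on the minimal resolution, with the full sheaves of Artin--Verdier \cite{AV} and Kahn \cite{Kah}.

This bound gives flatness and normality. Its infinitesimal version bounds the rank of the Hessian of $\Phi$ from below, which leads to Theorem \ref{thm:B}(3). The birational maps used for Theorem \ref{thm:B}(2), and the idea of moving $c$ by varying a line, come from \cite[Propositions 6.2 and 8.5]{LLPZ}. What we prove is that these maps are defined on a dense subset of every fiber.

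\subsection*{Further directions}
We do not prove that the singularities are canonical in dimensions $14$, $20$ and $22$, or when $Y$ has an Eckardt point. We also do not decide whether the fibers are stably birational to $Y$, which is part of \cite[Question 8.10(6)]{LLPZ}.

\subsection*{Organization of the paper}
Section \ref{sec:mf} reviews $\Ku(Y)$ and bounds the degrees of the generators of a semistable matrix factorization. Section \ref{sec:ann} studies objects annihilated by a linear form. In Section \ref{sec:flat} we prove Theorems \ref{thm:A} and \ref{thm:B}(1). Sections \ref{sec:bir} and \ref{sec:sing} prove parts (2) and (3) of Theorem \ref{thm:B}.

\section{Semistable objects as matrix factorizations}\label{sec:mf}

\subsection{Review: The Kuznetsov component}\label{sec:review}
We refer to \cite[Section 5]{LLPZ} for details. Let $H$ be the hyperplane class, so that $\Ku(Y)=\langle\cO_Y,\cO_Y(H)\rangle^\perp$. Let $\mathsf S$ be the Serre functor, and put $\tau:=\mathsf S^{-1}[2]$. Then $\tau^3=[1]$ and $\mathsf S=\tau^5$. We normalize $\sigma$ so that $\tau$ raises phases by $\frac13$; it preserves stability by \cite[Proposition 5.7]{PY}. Serre duality gives
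\begin{equation}\label{eq:serre}
\Ext^1(A,B)^*=\Hom(B,\tau^2A),\qquad \Ext^2(A,B)^*=\Hom(\tau B,A).
\end{equation}

The lattice $\Kn(\Ku(Y))$ has a basis $\alpha$, $\beta=\tau\alpha$, where $\beta$ is the class of the ideal sheaf of a line. Put $\gamma=\tau\beta=\beta-\alpha$. The phases $\phi$ of $\alpha,\beta,\gamma$ are $0,\frac13,\frac23$, and
\begin{equation}\label{eq:euler}
-\chi(n\alpha+m\beta,\,n'\alpha+m'\beta)=nn'+m(n'+m').
\end{equation}
Thus $N(n\alpha+m\beta)=n^2+nm+m^2$. The values of $N$ below $13$ are $1,3,4,7,9,12$. The first values on primitive characters are $1,3,7,13,19,21,31$.

By \eqref{eq:serre}, the stack $\fM(v)$ of semistable objects is smooth of dimension $N$. We denote by $\ms(v)\subset M_\sigma(v)$ the stable locus in its good moduli space. A family of stable objects has dimension one less in $\fM(v)$ than in $\ms(v)$. We use the following facts.
\begin{enumerate}[(a)]
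\item $M_\sigma(v)$ is irreducible, and is a fine moduli space if $v$ is primitive. If $N\ge4$, then $\Phi$ is surjective with connected fibers \cite[Corollaries 3.9 and 6.4, Theorem 7.2]{LLPZ}.
\item If $N=1$, then $\Phi$ embeds the Fano surface $F(Y)$ in $J$. The difference $F(Y)-F(Y)$ is a theta divisor \cite{CG,PY}.
\item If $N=3$, then $\Phi$ maps onto a theta divisor, and is injective outside one fiber, which is isomorphic to $Y$ \cite{BBF}.
\item If $N=4$, then the fibers of $\Phi$ have dimension at most $2$ \cite{Dru,LMS}.
\end{enumerate}
We choose base points so that $\Phi$ is additive on distinguished triangles.

\subsection{Review: Matrix factorizations}
Write $\PP^4=\PP(V)$. Let $R=\operatorname{Sym}V^*$, with irrelevant ideal $\fm$, and let $f\in R$ be the equation of $Y$. Give linear forms \emph{weight} $2$. A \emph{matrix factorization} is a finitely generated free $R$-module $P$, graded by integer weights, with an endomorphism $D$ of weight $3$ such that $D^2=f$. It is \emph{minimal} if $D(P)\subset\fm P$. Every matrix factorization is homotopy equivalent to a minimal one.

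Let $P^{\rm ev}$ and $P^{\rm odd}$ be the parts of even and odd weight. The cokernel of $D\colon P^{\rm odd}\to P^{\rm ev}$ is a graded maximal Cohen--Macaulay (MCM) module over $R/(f)$, where weight $2d$ corresponds to degree $d$. By \cite{Eis,Orl}, the homotopy category of matrix factorizations is equivalent to the graded singularity category of $R/(f)$, and to $\Ku(Y)$. These equivalences come from dg functors, and so they are compatible with families.

The Serre functor is $(-2)[3]$ by Auslander--Reiten duality; see also \cite{FK}. Hence $\tau$ is the shift of weights by one, and $\tau^2$ is the twist $(1)$. The space $\Hom(P,\tau^kP')$ consists of maps of weight $k$ which supercommute with $D$, modulo homotopies of weight $k-3$. In particular, a linear form $x$ defines a natural transformation $x_F\colon F\to\tau^2F$. We say that $x$ \emph{annihilates} $F$ if $x_F=0$.

If $F\in\Ku(Y)$ corresponds to a graded module with associated sheaf $\mathcal F$, then Orlov's construction gives $[F]=[\mathcal F]$ in $\mathrm K_0(Y)$ modulo classes of line bundles. Now $c_2$ is additive and invariant under twists modulo $\Z H^2$. Therefore, in $\mathrm{CH}_1(Y)/\Z H^2$,
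\begin{equation}\label{eq:c2}
c_2(F)=c_2(\mathcal F),\qquad c_2(\tau F)=-c_2(F).
\end{equation}
So replacing $v$ by $\tau v$ changes $\Phi$ only by a sign and a translation.

\subsection{The residue field}
Let $\kk$ be the object corresponding to $R/\fm$. Its minimal factorization is the Koszul factorization, with generators $\bigwedge^iV^*$ in weight $-i$. For minimal $P$ we have
\begin{equation}\label{eq:gens}
\Hom(P,\tau^k\kk)=\big((P/\fm P)_{-k}\big)^*.
\end{equation}
In particular, $\End(\kk)=\C$ and $N(\kk)=10-1=9$.

\begin{Lem}\label{lem:k}
The object $\kk$ is stable.
\end{Lem}
\begin{proof}
Let $A$ be a stable subobject of the first Harder--Narasimhan factor of $\kk$, and let $B=\Cone(A\to\kk)$. Every linear form $x$ annihilates $\kk$, so $x_A$ factors through $\tau^2B[-1]=\tau^{-1}B$. The phases of $\tau^{-1}B$ are smaller than $\phi(A)$. Hence $x_A=0$.

Tensor the minimal factorization $P$ of $A$ with the Koszul complex of the five coordinates. The result is an iterated cone of zero maps, so it has $A$ as a direct summand. It is also isomorphic to $P/\fm P$ with zero differential, which is a sum of objects $\tau^k\kk$. As $\kk$ is indecomposable, $A\cong\tau^k\kk$ for some $k$.
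\end{proof}

\begin{Def}[Ordinary object]
A semistable object is \emph{ordinary} if none of its Jordan--H\"older factors has the form $\tau^k\kk$.
\end{Def}

Every stable object with $N\ne9$ is ordinary.

\begin{Lem}\label{lem:weights}
Let $P$ be the minimal factorization of $F$, and let $w_i$ be the weights of its generators.
\begin{enumerate}[\rm(1)]
\item If $F$ is ordinary, the $w_i$ lie among five consecutive integers, which depend only on $\phi(F)$.
\item With $s=e^{\pi i/3}$, we have $27\,N(F)=\big|\sum_is^{w_i}\big|^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $\Hom(F,\tau^k\kk)\ne0$, then $0\le\phi(\kk)+\frac k3-\phi(F)\le\frac53$ by Lemma \ref{lem:k} and Serre duality. Both inequalities are strict since $F$ is ordinary. Now apply \eqref{eq:gens}.

(2) By \eqref{eq:gens}, the sum equals $\sum_{k=0}^2s^{-k}\chi(F,\tau^k\kk)$, so it is a linear function on $\Kn(\Ku(Y))$. Both sides of the formula are thus quadratic forms, invariant under the rotation $\tau$ of order six. Hence they are proportional. On $\kk$ they agree, since $|1+s^{-1}|^{10}=243$.
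\end{proof}

\section{Objects annihilated by a linear form}\label{sec:ann}

Fix a linear form $x\ne0$. Let $S=Y\cap\{x=0\}$ and $R_S=R/(f,x)$. We denote by $j_*$ the restriction of scalars from $R_S$ to $R/(f)$, on singularity categories. The surface $S$ has isolated singularities, since the Gauss map of $Y$ is finite. By \cite{BW}, either $S$ has at worst rational double points, or it is a cone over a smooth plane cubic. Only finitely many hyperplane sections are cones \cite{CG}.

\subsection{Reduction to the cubic surface}

\begin{Prop}\label{prop:descent}
Let $F$ be an ordinary object annihilated by $x$. Apply a power of $\tau$ so that the weights in Lemma \ref{lem:weights}(1) lie in $[-2,2]$. Then $F\cong j_*M$ for a graded MCM module $M$ over $R_S$, whose associated reflexive sheaf $\cM$ has the following properties.
\begin{enumerate}[\rm(1)]
\item $\Hom(\cM,\cM(-H))=0$, and $\End(\cM)$ injects into $\End(F)$.
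\item If $r$ is the rank of $\cM$ and $e=c_1(\cM)\cdot H$, then $\chi(\cM)=e$ and $N(F)=e^2-3re+3r^2$.
\end{enumerate}
\end{Prop}
\begin{proof}
\textbf{Step 1.} We construct $M$. Let $(P,D)$ be the minimal factorization of $F$, and choose $h$ of weight $-1$ with
\[Dh+hD=x.\]
Then $h^2$ commutes with $D$. By semistability, $\Hom(F,\tau^{-2}F)=0$, so $h^2$ is null-homotopic through a map of weight $-5$. Any such map vanishes, because the generators have weights in $[-2,2]$. Hence $h^2=0$.

Let $\partial$ be a constant vector field with $\partial x=1$. Differentiating and reducing modulo $\fm$ gives $(\partial D)h+h(\partial D)\equiv1$. So $h$ is an exact differential on $P/\fm P$. By Nakayama's lemma, $P=P'\oplus hP'$ for a graded free submodule $P'$ on which $h$ is injective. The generators of $P'$ have weights in $[-1,2]$.

The submodule
\[hP'\oplus DhP'=hP'\oplus xP'\]
is a contractible subfactorization. The quotient $G=P'/xP'$ is a matrix factorization of $f$ over $R/(x)$. Its cokernel $M$ therefore satisfies $F\cong j_*M$.

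\textbf{Step 2.} We prove (1). The triangle $M(-1)[1]\to j^*j_*M\to M$ and adjunction give exact sequences
\[\Hom(G,\tau^{k-4}G)\to\Hom(G,\tau^kG)\to\Hom(F,\tau^kF).\]
The middle group vanishes for $k\ll0$. By induction it vanishes for all $k<0$, and it injects into $\End(F)$ for $k=0$.

Since $M$ is the module of twisted sections of $\cM$, it remains to see that no nonzero map $M\to M(k)$ with $k\le0$ factors through a free module. The map $D$ embeds $M$ in the free $R_S$-module $G^{\rm odd}/fG^{\rm odd}$, with generators in degrees $-2$ and $-1$. Every map from $M$ to a free module extends to this module, by exactness of the dual of the periodic resolution. So a nonzero map $M\to R_S(-i)$ requires $i\le-1$. On the other hand, $M$ is generated in degrees $0$ and $1$, so a nonzero map $R_S(-i)\to M(k)$ requires $i\ge0$.

\textbf{Step 3.} We prove (2). Let $g_w$ be the number of generators of $G$ of weight $w$, so that $g_0+g_2=g_{-1}+g_1$. The Hilbert series of $M$ is
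\[\frac{g_0+(g_2-g_{-1})t-g_1t^2}{(1-t)^4}=\frac{g_0+g_1t}{(1-t)^3}.\]
Thus $3r=g_0+g_1$, $\chi(\cM)=g_0$ and $\chi(\cM(-H))=0$. Restriction to a general plane section gives $e=g_0$. The sum in Lemma \ref{lem:weights}(2) equals $(1+s^{-1})(1-s^2)(g_0+g_1s^2)$. Hence $3N(F)=g_0^2-g_0g_1+g_1^2$, which is the stated formula.
\end{proof}

\subsection{Bounds on dimensions}
Let $\pi\colon\widetilde S\to S$ be the minimal resolution, and put $\cV=(\pi^*\cM)^{\vee\vee}$. This vector bundle satisfies $\pi_*\cV=\cM$, so it determines $F$. By functoriality, $\pi_*\cEnd(\cV)=\cEnd(\cM)$. Therefore
\begin{equation}\label{eq:van}
H^0(\cEnd(\cV)(-H))=0,\qquad h^0(\cEnd(\cV))\le\dim\End(F).
\end{equation}
By the Hodge index theorem,
\[\delta:=\tfrac13e^2-c_1(\cV)^2\ge0.\]

\begin{Thm}\label{thm:dim}
The ordinary objects annihilated by $x$ form a locus of dimension at most $N/3$ in $\fM(v)$. If $S$ is not a cone, those arising from a bundle $\cV$ with a given value of $\delta$ form a locus of dimension at most $N/3-\delta$.
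\end{Thm}
\begin{proof}
The modules $M$ are parametrized by countably many algebraic families of matrices. After stratifying the bases, the bundles $\cV$ also vary in families. Since $\cV$ determines $F$, and by the inequality in \eqref{eq:van}, it suffices to bound the dimension of the locus of these bundles in the stack of vector bundles on $\widetilde S$.

\textbf{Case 1: $S$ is not a cone.} Then $K_{\widetilde S}=-H$, $\chi(\cO_{\widetilde S})=1$, and $R^1\pi_*\cV=0$ by \cite{AV}. From $\chi(\cV)=e$ we get $\ch_2(\cV)=\frac e2-r$. By \eqref{eq:van}, $H^2(\cEnd(\cV))=0$. Riemann--Roch gives
\begin{equation}\label{eq:RR}
h^1(\cEnd(\cV))-h^0(\cEnd(\cV))=c_1(\cV)^2-2r\ch_2(\cV)-r^2=\tfrac13N-\delta.
\end{equation}
This is the dimension of the stack at $\cV$.

\textbf{Case 2: $S$ is a cone.} Let $C$ be the exceptional elliptic curve. Then $C^2=-3$, $K_{\widetilde S}=-H-C$, and $\chi(\cO_{\widetilde S})=0$. The map $\pi^*\cM\to\cV$ is surjective outside finitely many points, so $\cV|_C$ is generically generated by global sections. Each indecomposable summand is therefore trivial or of positive degree. Write
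\[\cV|_C=\cO_C^{\oplus p}\oplus\mathcal G,\qquad H^1(\mathcal G)=0,\qquad d=\deg\mathcal G,\qquad r'=r-p.\]
As $\cO_C(-C)$ has positive degree, the theorem on formal functions shows that $R^1\pi_*\cV$ has length $p$. So $\chi(\cV)=e-p$ and $\ch_2(\cV)=\frac12(e-d)-p$. The classes $H$ and $C$ form an orthogonal basis of the rational N\'eron--Severi group, so $c_1(\cV)^2=\frac13(e^2-d^2)$. Again $H^2(\cEnd(\cV))=0$, and we obtain
\[h^1(\cEnd(\cV))-h^0(\cEnd(\cV))=\tfrac13N-\big(r'^2-r'd+\tfrac13d^2\big)+p(p+d).\]

The tangent space to the locus where $h^1(\cV|_C)=p$ lies in the kernel of
\[H^1(\cEnd(\cV))\to H^1(\cEnd(\cV|_C))\to\Hom\big(H^0(\cV|_C),H^1(\cV|_C)\big).\]
The first map is surjective, because $H^2(\cEnd(\cV)(-C))$ is dual to $H^0(\cEnd(\cV)(-H))=0$. The second map restricts to an isomorphism on the summand $\Ext^1(\cV|_C,\cO_C^{\oplus p})$, by Serre duality. The target has dimension $p(p+d)$. So the locus has dimension at most $\frac13N-(r'^2-r'd+\frac13d^2)$, and the form in parentheses is positive definite.
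\end{proof}

\begin{Cor}\label{cor:crit}
Let $\mathfrak K(v)\subset\fM(v)$ be the locus of ordinary objects annihilated by some nonzero linear form.
\begin{enumerate}[\rm(1)]
\item $\dim\mathfrak K(v)\le N/3+4$.
\item If $3\nmid N$, then $\dim\big(\mathfrak K(v)\cap\Phi^{-1}(c)\big)\le(N+2)/3$ for every $c\in J$.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (1) follows by letting the hyperplane vary. For (2), the finitely many cones contribute at most $N/3$, so assume that $S$ is not a cone. By Proposition \ref{prop:descent}(2), $3\nmid e$. Hence $c_1(\cV)=\pm L+kH$ with $L\cdot H=1$, and $\delta=\frac13-L^2$. The number $L^2$ is odd by adjunction, so $\delta=\frac43$ or $\delta\ge\frac{10}3$.

The objects with $\delta\ge\frac{10}3$ contribute at most $\frac13(N-10)+4=\frac13(N+2)$. If $\delta=\frac43$, then $L$ is effective by Riemann--Roch, and $\pi_*L$ is the class of a line in $S$. By \eqref{eq:c2}, the class of this line is $\pm c_2(F)$ modulo $H^2$. As $F(Y)$ embeds in $J$, only finitely many lines can occur for a given $c$. So $S$ varies in a family of dimension at most two, and the contribution is at most $\frac13(N-4)+2=\frac13(N+2)$.
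\end{proof}

\section{Flatness of the Abel--Jacobi map}\label{sec:flat}

\subsection{The differential}

\begin{Prop}\label{prop:diff}
There is an isomorphism $V^*\cong H^0(J,\Omega^1_J)$ under which the one-form $\Phi^*x$ is given, on any family of semistable objects, by
\[x_F\in\Hom(F,\tau^2F)=\Ext^1(F,F)^*.\]
In particular, $\Phi\colon\fM(v)\to J$ is smooth at $F$ if and only if no nonzero linear form annihilates $F$.
\end{Prop}
\begin{proof}
For a family over a smooth base $T$, the differential of $\Phi$ is, up to sign, the component of $\ch_2$ in $\Omega^1_T\otimes H^2(Y,\Omega^1_Y)$; see \cite[Chapter 12]{Voi}. In terms of the Atiyah class, it is the semiregularity map $\xi\mapsto\operatorname{tr}(\mathrm{at}_F\circ\xi)$ of \cite{BF}. So the pullback of $\eta\in H^1(Y,\Omega_Y^2)=H^0(J,\Omega^1_J)$ is Serre dual to
\[\eta\wedge\mathrm{at}_F\colon F\to F\otimes\omega_Y[2].\]
These maps come from a morphism of Fourier--Mukai kernels. On $\Ku(Y)$ they define an element of the space $W$ of morphisms of dg functors $\mathrm{id}\to\mathsf S[-1]=\tau^2$.

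The space $W$ is the Hochschild homology group $\mathrm{HH}_1(\Ku(Y))=\mathrm{HH}_1(Y)$, which has dimension five \cite{Kuz}. The map $H^0(J,\Omega^1_J)\to W$ is injective, because $F(Y)$ generates $J$. Multiplication by linear forms gives a second map $V^*\to W$. It is injective by Theorem \ref{thm:dim}, since a nonzero $x$ does not annihilate every stable object. So both maps are isomorphisms.
\end{proof}

\subsection{The flat range}

\begin{Thm}\label{thm:flat}
If $N\ge13$, then $\Phi\colon M_\sigma(v)\to J$ is flat, and every fiber is integral and normal of dimension $N-4$.
\end{Thm}
\begin{proof}
We first work on the stack. The objects which are not ordinary form a locus of dimension at most $N-10$. Indeed, such an object has a filtration with semistable factors $A$, $\tau^k\kk$, $B$ of the same phase, where $A$ and $B$ may be zero. By \eqref{eq:serre}, there is no $\Ext^2$ between the factors. So the stack of all filtrations with these characters is smooth of dimension at most $N$, and smooth over the stack of the middle factor. Fixing the middle factor lowers the dimension by $\dim\Ext^1(\kk,\kk)=10$.

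Let $\mathfrak X$ be a fiber of $\fM(v)\to J$. It is locally cut out by five equations in a smooth stack, so each component has dimension at least $N-5$. By Corollary \ref{cor:crit} and Proposition \ref{prop:diff}, the points of $\mathfrak X$ where $\Phi$ is not smooth form a locus of dimension at most $N-7$. Here we use $\frac13(N+2)\le N-7$ if $3\nmid N$. If $3\mid N$, then $N\ge21$ and $\frac13N+4\le N-7$.

It follows that $\mathfrak X$ has pure dimension $N-5$. Hence $\fM(v)\to J$ is flat, and $\mathfrak X$ is a local complete intersection. It is regular in codimension one, so it is normal by Serre's criterion.

Good moduli spaces commute with base change, and they inherit flatness over the base and normality \cite[Proposition 4.7 and Theorem 4.16]{Alp}. Thus $M_\sigma(v)\to J$ is flat with normal fibers. The fibers are nonempty and connected by Section \ref{sec:review}(a), so they are integral.
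\end{proof}

\begin{Cor}\label{cor:fano}
Let $v$ be primitive with $N\ge13$. Then every fiber $X=M_\sigma(v,c)$ is a normal projective local complete intersection, and $\omega_X^{-1}$ is ample and primitive. The singular locus of $X$ has dimension at most $N/3+5$, and at most $(N+5)/3$ if $3\nmid N$.
\end{Cor}
\begin{proof}
The space $M_\sigma(v)$ is smooth and projective, and all its objects are stable and ordinary. So only the claims on $\omega_X$ remain. Since the normal bundle of $X$ is trivial, $\omega_X$ is the restriction of the canonical class $K$ of $M_\sigma(v)$. By \cite[Proposition 7.6]{LLPZ}, the space $H^2(M_\sigma(v),\mathbb Q)$ is spanned by $\Phi^*H^2(J,\mathbb Q)$ and an ample class. As $-K$ is ample on a general fiber, it is ample on every fiber.

A general fiber contains a curve on which $K$ has degree $-1$, by the proof of \cite[Theorem 7.10]{LLPZ}. Such curves specialize to a one-cycle of the same degree in $X$. So $\omega_X$ is primitive in $\operatorname{Pic}(X)$.
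\end{proof}

\subsection{Moduli spaces of small dimensions}

\begin{Prop}\label{prop:nonflat}
If $N\le12$, then $\Phi\colon M_\sigma(v)\to J$ is not flat.
\end{Prop}
\begin{proof}
For $N=1,3$, the map is proper and not surjective. For the other values we find a fiber of dimension greater than $N-4$. We may replace $v$ by any $\tau^kv$.

\textbf{$N=4$.} Fix a general line $L$. The pairs of lines $L_1,L_2$ such that $L+L_1+L_2$ is a plane section form a curve. The objects $\mathcal I_{L_1}\oplus\mathcal I_{L_2}$ lie in one fiber.

\textbf{$N=7$.} We treat $v=\alpha+2\beta$; for $2\alpha+\beta$ one reverses the arrows. Fix $B\in\ms(\beta)$, and let $A$ vary in the three-dimensional fiber of $\ms(\alpha+\beta)$. We have $\dim\Ext^1(B,A)=2$. Every nonsplit extension $F$ is stable, since the two characters form a basis of the lattice \cite[Lemma 2.12]{LLPZ}.

If $\Hom(A,B)\ne0$, then $A$ is an extension of $B$ by a stable object of class $\alpha$, by Lemma \ref{lem:BN} below. Such $A$ form a family of dimension at most two. So for general $A$ we have $\Hom(F,B)=\C$, and $F$ determines $A$ and the extension class up to scalar. We obtain a fiber of dimension at least $4$.

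\textbf{$N=9$.} Let $v=3\gamma$. For a pure one-dimensional sheaf $\mathcal L$ with no cohomology, the right mutation $\mathbb R(\mathcal L)$ through $\cO_Y(-H)$ lies in $\Ku(Y)$. It fits into a triangle
\[\cO_Y(-H)^{\oplus k}[1]\to\mathbb R(\mathcal L)\to\mathcal L.\]
The stable objects of class $\gamma$ are the $\mathbb R(\cO_L(-1))$ for lines $L$ \cite[Example 5.6]{LLPZ}. A line bundle of multidegree $(1,0,-1)$ on a triangle of lines is an iterated extension of three sheaves $\cO_L(-1)$. Its mutation is thus semistable. By openness, so is $\mathbb R(\mathcal L)$ for a general line bundle $\mathcal L$ of degree zero on a general plane section.

Objects of $\Ku(Y)$ have no maps to $\cO_Y(-H)[1]$. So a nonzero map between $\mathbb R(\mathcal L)$ and $\mathbb R(\cO_L(-1))$, in either direction, would induce a nonzero map between $\mathcal L$ and $\cO_L(-1)$. There is none, and hence $\mathbb R(\mathcal L)$ is stable. It determines $\mathcal L$, and its second Chern class is constant. We obtain a fiber of dimension at least $6+1=7$.

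\textbf{$N=12$.} Let $v=2(\beta+\gamma)$. Take disjoint lines $L,L'$ on a smooth hyperplane section $S$. The sheaves $\cO_S(\pm(L-L'))$ are stable of class $\beta+\gamma$ \cite[Example 5.7]{LLPZ}. Their direct sum $\cV$ has $H^2(\cEnd(\cV))=0$ and $\chi(\cEnd(\cV))=-4$. So the stack of pairs consisting of a hyperplane section and a bundle on it has dimension $8$ at $(S,\cV)$. Nearby pairs give semistable objects of $\Ku(Y)$, which determine the pairs and have the same automorphisms. They lie in one fiber, since the bundles have trivial determinant.

By Section \ref{sec:review}(c), the pairs of objects of class $\beta+\gamma$ with a given sum in $J$ form a family of dimension at most $6$. Their extensions form a stack of dimension at most $6-2+3=7$. So a general one of our objects is stable, and the fiber in $M_\sigma(v)$ has dimension at least $9$.
\end{proof}

\section{Stable birational equivalence between all fibers}\label{sec:bir}

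Up to a power of $\tau$, a primitive character with $N\ge13$ is $v=n\alpha+m\beta$ with $n,m\ge1$. The goal of this section is the following result. Together with Theorem \ref{thm:LLPZ}, it gives Theorem \ref{thm:B}(2).

\begin{Thm}\label{thm:bir}
Let $v=n\alpha+m\beta$ be primitive with $n,m\ge 1$ and $N\ge13$, and let $k=\min(n,m)-1$. Then $M_\sigma(v,c)\times\PP^k$ and $M_\sigma(v,c')\times\PP^k$ are birational for all $c,c'\in J$.
\end{Thm}

We assume that $n<m$, so that $m\ge3$. The other case is obtained by reversing all arrows, which exchanges the roles of $\alpha$ and $\beta$.

\subsection{Extension loci in a fiber}
For $0<\phi(b)-\phi(a)<1$, let $\ET(a,b)\subset\ms(a+b)$ be the locus of objects $F$ which fit into a triangle $A\to F\to B$ with $A\in\ms(a)$ and $B\in\ms(b)$. Let $\triangle^*(u,w)$ be the set of lattice points of the triangle with vertices $0,u,w$, other than $u$ and the points of $\R w$.

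\begin{Lem}[{\cite[Proposition 4.4 and Lemma 4.5]{LLPZ}}]\label{lem:BN}
Let $0<\phi(w)-\phi(u)<1$. Assume that $F\in\ms(w)$ lies in no $\ET(a,w-a)$ with $a\in\triangle^*(u,w)$. Then $\Hom(A,F)=0$ for every stable $A$ with class in $\triangle^*(u,w)$, and every nonzero map from an object of $\ms(u)$ to $F$ has a stable cone. The dual statement holds for maps out of $F$.
\end{Lem}

Let $\epsilon(u)$ be the largest dimension of a fiber of $\ms(u)\to J$, minus $N(u)-4$. A component of a fiber either has dimension $N(u)-4$ or consists of critical points. So Corollary \ref{cor:crit} and Theorem \ref{thm:flat} give
\begin{equation}\label{eq:eps}
\epsilon(u)=0\ \text{ if }N(u)\ge13,\qquad \epsilon(u)\le1\ \text{ if }N(u)\in\{7,12\}.
\end{equation}
Likewise, the critical locus in $\ms(3\beta)$ has dimension at most $8$.

We say that a subset of $\ms(w)$ has \emph{fiber codimension at least $k$} if it meets every fiber in dimension at most $N(w)-4-k$. Suppose that $0<\phi(b)-\phi(a)\le\frac13$ and $b\ne\tau a$, and put $w=a+b$. By \eqref{eq:serre}, $\dim\Ext^1(B,A)=-\chi(b,a)$ for all stable $A,B$ of these classes. The pairs $(A,B)$ with a given sum in $J$ form a family of dimension at most $N(a)+N(b)-3+\min(\epsilon(a),\epsilon(b))$. Therefore
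\begin{equation}\label{eq:codim}
\ET(a,b)\text{ has fiber codimension at least }-\chi(a,b)-\min(\epsilon(a),\epsilon(b)).
\end{equation}
Suppose instead that one factor is a fixed object with $N=1$, and the other has class $u$. Then the extensions in one fiber, counted with their extension class up to scalar, form a family of dimension at most
\begin{equation}\label{eq:fixed}
N(w)-6+\chi(a,b)+\epsilon(u).
\end{equation}

Call $(a,b)$ \emph{narrow} if $a$ and $b$ have nonnegative coordinates in the basis $\alpha,\beta$, and $0<\phi(b)-\phi(a)<\frac13$. Then $-\chi(a,b)\ge1$ by \eqref{eq:euler}.

\begin{Lem}\label{lem:narrow}
If $(a,b)$ is narrow and $a+b=v$, then $\ET(a,b)$ has fiber codimension at least $1$.
\end{Lem}
\begin{proof}
By \eqref{eq:eps} and \eqref{eq:codim}, we may assume that $N(a),N(b)\le12$. Suppose that one of these numbers is $7$ or $12$. By \eqref{eq:euler}, the equality $-\chi(a,b)=1$ would force $(a,b)=(\alpha,\alpha+2\beta)$ or $(2\alpha+\beta,\beta)$, and $v$ would not be primitive. So $-\chi(a,b)\ge2$ and \eqref{eq:codim} applies.

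As $n<m$, the remaining cases are $a=\alpha+\beta$ and $b=k\beta$ with $k=2,3$. Here $-\chi(a,b)=k$ and $N(a)+N(b)-3=k^2$. So we must show that the pairs $(A,B)$ with a given sum form a family of dimension less than $k^2+k$. If $A$ lies outside the three-dimensional fiber, then $B$ determines $A$, and $B$ lies over a divisor in $J$. This gives dimension at most $k^2$. The other pairs give at most $3+2$ for $k=2$, and at most $3+8$ for $k=3$.
\end{proof}

\subsection{Birational maps between fibers}
Put $v'=v-\gamma=(n+1)\alpha+(m-1)\beta$ and $N'=N(v')=N+n-m+1$. We have $\chi(v,\gamma)=n$ and $\chi(\gamma,v')=-(m-1)$.

\begin{Prop}\label{prop:move}
Fix any $c\in J$, and let $E\in\ms(\gamma)$ be general. Then there is a nonsplit triangle $F'\to F\to E$ with $F\in M_\sigma(v,c)$ and $F'$ stable, such that
\[\Ext^1(F,E)=0,\qquad\Ext^2(E,F')=0.\]
\end{Prop}
\begin{proof}
Put $E_\alpha=\tau^{-2}E$ and $E_\beta=\tau^{-1}E$. Let $F$ be general in $M_\sigma(v,c)$. By Lemma \ref{lem:narrow}, it lies in no $\ET(a,b)$ with $(a,b)$ narrow.

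\textbf{Step 1.} We show that $\Hom(F,E_\beta)=\Hom(E_\alpha,F)=0$. The pairs coming from $\triangle^*(\beta,v)$ and $\triangle^*(\alpha,v)$ are narrow. By Lemma \ref{lem:BN}, a nonzero map would put $F$ in $\ET(v-\beta,\beta)$ or in $\ET(\alpha,v-\alpha)$, with the factor $E_\beta$ or $E_\alpha$ fixed. These two pairs are also narrow, except for $(\alpha,m\beta)$ when $n=1$.

In that case, \eqref{eq:fixed} gives dimension at most $N-6$ if $m\ge4$. If $m=3$, the second factor lies in the fiber of $\ms(3\beta)$ over $c-\Phi(E_\alpha)$. This point moves in a surface, and the critical locus has dimension at most $8$. So for general $E$ the fiber has dimension at most $6$, and the count \eqref{eq:fixed} gives at most $N-5$. Thus a general $F$ is not such an extension.

By \eqref{eq:serre}, we now have $\Ext^1(F,E)=0$ and $\dim\Hom(F,E)=n$. The pairs $(F,[\varphi])$ with $0\ne\varphi\colon F\to E$ form a family $T$ of dimension $N+n-5=N'+m-6$.

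\textbf{Step 2.} We show that $F'=\Cone(\varphi)[-1]$ is stable, as in \cite[Proposition 6.2]{LLPZ}. Otherwise, let $A$ be a stable subobject of its first Harder--Narasimhan factor. The stable factors of $F'$ have classes in the cone spanned by $-\gamma$ and $v$, with sum $v'$. As $\phi(A)\ge\phi(v')$, the class of $A$ lies in the triangle with vertices $0,v',v$, and it differs from $v'$.

Since $\Hom(A,E[-1])=0$, the map $A\to F$ is nonzero. If $\phi(A)=\phi(F)$, this map is an isomorphism, which forces $\varphi=0$. So the class of $A$ lies in $\triangle^*(v',v)$. All pairs $(a,v-a)$ with $a\in\triangle^*(v',v)$ are narrow, so this contradicts Lemma \ref{lem:BN}.

\textbf{Step 3.} Put $t=\dim\Ext^2(E,F')=\dim\Hom(F',E_\beta)$. We show that $t=0$ for a general member of $T$. By Step 1,
\[t\le\dim\Hom(E[-1],E_\beta)=\dim\Ext^1(E,E)=2.\]
The objects $F'$ lie in one fiber of $\ms(v')$. For a given $F'$, the members of $T$ are parametrized by a subset of $\PP\Ext^1(E,F')$, which has dimension $m-2+t$.

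Suppose first that $F'\in\ET(a,b)$ with $b\in\triangle^*(\beta,v')$ and $a=v'-b$. All coordinates of $a$ and $b$ are positive, and the two classes are not both $\alpha+\beta$. So $-\chi(a,b)\ge4$ by \eqref{eq:euler}, and $\min(\epsilon(a),\epsilon(b))\le1$ by \eqref{eq:eps}. By \eqref{eq:codim}, these members of $T$ form a family of dimension at most $(N'-7)+m$.

For any other $F'$, every nonzero map $F'\to E_\beta$ has a stable cone, by Lemma \ref{lem:BN}. Apply \eqref{eq:fixed} to $a=v'-\beta$, for which $\chi(a,\beta)=2-m\le-1$ and $\epsilon(a)\le1$. The pairs consisting of $F'$ and a point of $\PP\Hom(F',E_\beta)$ form a family of dimension at most $N'-6$. So the members of $T$ with a given $t\ge1$ form a family of dimension at most
\[N'-6-(t-1)+(m-2+t)=N'+m-7.\]
Both bounds are smaller than $\dim T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bir}]
Let $U\subset\ms(v')\times\ms(\gamma)$ be the set of pairs $(F',E)$ such that $\Ext^2(E,F')=0$, and some nonsplit extension $F$ of $E$ by $F'$ is stable with $\Ext^1(F,E)=0$. The spaces $\PP\Ext^1(E,F')$ form a Severi--Brauer scheme where $\Ext^2$ vanishes, and the conditions on $F$ are open. So $U$ is open.

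For $d\in J$, let $U_{d,E}$ be the set of $F'$ with $(F',E)\in U$ and $\Phi(F')=d$. Assume that it is nonempty. By rotating triangles, a dense open subset of the Severi--Brauer scheme over $U_{d,E}$ is identified with an open subset of the bundle $\PP\Hom(F,E)$ over $M_\sigma(v,d+\Phi(E))$. The latter fiber is integral by Theorem \ref{thm:flat}, and it carries a universal family. Hence $U_{d,E}$ is irreducible, and its Severi--Brauer scheme is birational to
\[M_\sigma(v,d+\Phi(E))\times\PP^{n-1}.\]

Now fix $c$. For general $E_1$, put $d=c-\Phi(E_1)$. Then $U_{d,E_1}\ne\emptyset$ by Proposition \ref{prop:move}. As $U$ is open, $U_{d,E_2}$ meets $U_{d,E_1}$ for general $E_2$. The two Severi--Brauer schemes have the same relative dimension. They also have the same Brauer class, namely the obstruction to a universal family on $\ms(v')$. So they are birational. It follows that the birational type of $M_\sigma(v,c)\times\PP^{n-1}$ is unchanged when $c$ is replaced by $c-\Phi(E_1)+\Phi(E_2)$.

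We repeat this step once. The conditions imposed on the four objects $E_i$ are constructible, and the sum of two theta divisors is $J$. So from $c$ we reach every point of a dense open subset of $J$. The open subsets reached from $c$ and from $c'$ intersect.
\end{proof}

\section{Singularities of the fibers}\label{sec:sing}

In this section, $v$ is primitive. Near $F\in M_\sigma(v)$, let $\Phi_x$ be the holomorphic function with differential $\Phi^*x$ which vanishes at $F$. By Proposition \ref{prop:diff}, it has a critical point at $F$ exactly when $x$ annihilates $F$.

\subsection{The rank of the Hessian}

\begin{Lem}\label{lem:local}
In the notation of Section \ref{sec:ann}, assume that $S$ is not a cone. Then the sheaf $\mathcal Ext^1(\cM,\cM)$ has length at most $2\delta$.
\end{Lem}
\begin{proof}
Consider a singular point, with exceptional curves $C_i$ and Cartan matrix $\mathsf C$. Let $M_i$ be the nonfree indecomposable MCM modules over the complete local ring. By \cite{AV}, they can be indexed so that the multiplicity of $M_i$ in $\cM$ is $k_i=c_1(\cV)\cdot C_i$.

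By \cite{Aus}, the stable category has Auslander--Reiten triangles $M_j\to\bigoplus_{l\sim j}M_l\to M_j$, where $l\sim j$ denotes adjacency in the Dynkin diagram. For an indecomposable object $Z$, their defining property gives
\[\sum_l\mathsf C_{jl}\dim\underline{\Hom}(Z,M_l)=[Z\cong M_j]+[Z\cong M_j[-1]],\]
where a bracket equals $1$ if the statement holds and $0$ otherwise. The shift permutes the $M_i$ by an involution $\nu$ which preserves $\mathsf C$. Taking $Z=M_i[-1]$, we find that the matrix $(\dim\Ext^1(M_i,M_j))$ is $(1+\nu)\mathsf C^{-1}$. By the Cauchy--Schwarz inequality, the length at this point is
\[k^{\mathsf T}(1+\nu)\mathsf C^{-1}k\le2\,k^{\mathsf T}\mathsf C^{-1}k.\]

The negative of the intersection form is positive definite on $H^\perp$. For this form, $\delta$ is the squared length of $c_1(\cV)-\frac e3H$. The sum of the numbers $k^{\mathsf T}\mathsf C^{-1}k$ over all singular points is the squared length of its projection to the span of the exceptional curves. This sum is therefore at most $\delta$.
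\end{proof}

\begin{Prop}\label{prop:hess}
Assume that $x$ annihilates $F\in M_\sigma(v)$ and that $S$ is not a cone. Then the Hessian of $\Phi_x$ at $F$ has rank at least $N/3-1$.
\end{Prop}
\begin{proof}
We keep the notation of Proposition \ref{prop:descent}. The kernel of the Hessian is the tangent space to the zero scheme of $\Phi^*x$. The cotangent bundle of $M_\sigma(v)$ is the relative $\Hom(F,\tau^2F)$, and its formation commutes with base change. So, by Proposition \ref{prop:diff}, a vector in the kernel is a deformation $(P[\varepsilon],D_\varepsilon)$ over $\C[\varepsilon]/(\varepsilon^2)$ on which $x$ has a null-homotopy $h_\varepsilon$.

Since $\Hom(F,\tau^{-1}F)=0$, we can alter $h_\varepsilon$ by a boundary so that it reduces to $h$. Step 1 of the proof of Proposition \ref{prop:descent} now applies over $\C[\varepsilon]/(\varepsilon^2)$. It gives $h_\varepsilon^2=0$, and shows that the deformation of $F$ is induced by a deformation of $M$. Hence the kernel has dimension at most $\dim\Ext^1_{R_S}(M,M)_0$.

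This group injects into $\Ext^1_S(\cM,\cM)$, since MCM modules are recovered from their sheaves. By the local-to-global and Leray spectral sequences, \eqref{eq:RR} and Lemma \ref{lem:local},
\[\dim\Ext^1_S(\cM,\cM)\le h^1(\cEnd(\cV))+2\delta=1+\tfrac13N+\delta.\]
Here $h^0(\cEnd(\cV))=1$ by \eqref{eq:van}. Formula \eqref{eq:RR} also gives $\delta\le1+\frac13N$. So the kernel has dimension at most $2+\frac23N$, in a space of dimension $N+1$.
\end{proof}

\subsection{Canonical singularities}
We use two facts on the minimal exponent $\widetilde\alpha$, which is a positive analytic invariant of a nonzero function at one of its zeros.
\begin{enumerate}[(i)]
\item Let $X$ be defined by a regular sequence $f_1,\dots,f_r$ in a smooth variety $Z$. Then $X$ has rational singularities if and only if the function $g=\sum y_if_i$ on $Z\times(\C^r\setminus0)$ satisfies $\widetilde\alpha(g)>r$ at every singular point of $\{g=0\}$ \cite{CDMO,CDM}.
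\item Minimal exponents add for sums of singular germs in separate variables \cite{Sai}. A nondegenerate quadratic form of rank $k$ has minimal exponent $k/2$.
\end{enumerate}

\begin{Thm}\label{thm:can}
Assume that $Y$ has no Eckardt point, and let $v$ be primitive with $\dim M_\sigma(v)\ge23$. Then every $M_\sigma(v,c)$ is a Fano variety with canonical singularities.
\end{Thm}
\begin{proof}
As $v$ is primitive, $N\ge31$. By Corollary \ref{cor:fano}, the fiber is Gorenstein with ample anticanonical bundle. So it suffices to prove that its singularities are rational.

We apply (i) to the pullbacks of five local coordinates on $J$ at $c$. After an analytic change of variables, linear in $y$, the function $g$ becomes $(F,x)\mapsto\Phi_x(F)$ on an open subset of $M_\sigma(v)\times(V^*\setminus0)$. At a singular point, $x$ annihilates $F$. By Proposition \ref{prop:hess}, the Hessian of $g$ has rank at least $10$ there. The splitting lemma gives
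\[g=z_1^2+\dots+z_{10}^2+g',\]
where $g'$ is a singular germ in the remaining $N-4$ variables.

If $g'$ were zero, the singular locus of $g$ would have dimension $N-4$. By Theorem \ref{thm:dim}, this locus has dimension at most $(\frac13N+1)+5<N-4$. So $g'\ne0$, and (ii) gives $\widetilde\alpha(g)=5+\widetilde\alpha(g')>5$.
\end{proof}

\subsection{Further questions}
For $N=13,19,21$, the bound in Proposition \ref{prop:hess} is too weak for this argument. For a cone, Lemma \ref{lem:local} is not available. In these cases the fibers are normal, Gorenstein and rationally connected by Theorem \ref{thm:B}, but the following remains open.

\begin{Ques}
Does $M_\sigma(v,c)$ have canonical, or even terminal, singularities for every smooth cubic threefold, every $v$ with $N(v)\ge13$, and every $c\in J$?
\end{Ques}

\end{document}
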